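\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lA}{\langle\!\langle}
\newcommand{\rA}{\rangle\!\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[A Short Proof of a Fractional Diffusion Limit]
{Radiative Transfer and Fractional Diffusion:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let radiation scatter with coefficient $\si$ in a half-space bounded by an
emitting, diffusely reflecting wall of albedo $\kappa\si/(1+\kappa\si)$.
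Bardos, Golse and Moyano showed that, as $\si\to+\infty$, the intensity at
the wall converges to the solution of an equation involving
$\sqrt{-\Delta}$. We give a short proof of their theorem under the same
assumptions. The solution is the sum of its collision series, and a single
energy inequality gives both its uniqueness and its limit. No
regularization, weak compactness or abstract trace theorem is used. The
convergences known in the weak topologies of $L^2$ and $H^{-1/2}$ are
obtained in $L^2$ norm, with the rate $\si^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

When the mean free path is small, solutions of the linear Boltzmann equation
are close to solutions of a diffusion equation. This approximation has been
derived by probabilistic arguments \cite{BLP}, by Hilbert expansions
\cite{LK,BSS,ES}, and by energy estimates combined with compactness
\cite{BBGS}.

The limit may be nonlocal if the scattering rate degenerates \cite{FF}, or if
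the equilibrium has a heavy tail \cite{MMM}. Bardos, Golse and Moyano
\cite{BGM} found another mechanism. In their model the diffusion in the
medium is classical, and the fractional Laplacian appears on the wall, as a
Dirichlet-to-Neumann operator.

Their proof, the only one we know of, has seven steps. It constructs the
solution through a damped equation, two contraction arguments and a weak
limit. Uniqueness and uniform bounds come from two separate energy
estimates, the second of which requires a lifting of the boundary values.
The limit is then identified by the moment method, the Ascoli--Arzel\`a
theorem, and the trace theorems of Cessenat and of Lions.

In this note we replace these steps with one series and one inequality
(Lemma \ref{L-Energy}). The inequality is applied first to the difference of
two solutions, and then to the difference between the solution and its
two-term Hilbert expansion.

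The closest earlier argument is that of Egger and Schlottbom \cite{ES}, for
prescribed inflow in a bounded absorbing medium. They also stop the expansion
after two terms and use the fact that the interior residual has zero average
in velocity. They control the boundary residual in $L^\infty$. For a wall of
albedo $\alpha$, the maximum principle amplifies that residual by
$(1-\alpha)^{-1}$, which here is of order $\si$, and no convergence follows.
We use instead the exact identity \eqref{Wall}, in the spirit of the
Darroz\`es--Guiraud inequality \cite{DG}. The flux form \eqref{Flux} of the
boundary condition and the treatment of $y\to+\infty$ in Lemma
\ref{L-Energy} are taken from \cite{BGM}; for related arguments on the Milne
problem, see \cite{BSS,LLS}. The collision series and Lemma \ref{L-Coll} are
classical. All of these ingredients are proved below.

\subsection{Harmonic Extensions}

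Let $d\ge1$, $\bT^d=\bR^d/\bZ^d$ and $Z=\bT^d\times(0,+\infty)$, with points
$z=(x,y)$. If $R\in H^1(\bT^d)$ has Fourier coefficients $\hat R(\xi)$, then
\begin{equation}\label{Ext}
\rho(x,y):=\sum_{\xi\in2\pi\bZ^d}\hat R(\xi)e^{i\xi\cdot x-|\xi|y}
\end{equation}
is harmonic in $Z$, and termwise differentiation gives
\begin{equation}\label{DtN}
\rho|_{y=0}=R\,,\qquad-\partial_y\rho|_{y=0}=(-\Delta_x)^{1/2}R\,.
\end{equation}
Nothing else about the fractional Laplacian will be needed.

\subsection{The Model}

The unknown $f_\si(z,\om)$ is the radiation intensity at $z\in Z$ in the
direction $\om=(\om_x,\om_y)$ of the unit sphere $\bS^d\subset\bR^{d+1}$.
All unknowns and data are real-valued. With $\bB^d$ the unit ball of $\bR^d$
and $\om_y^\pm=\max(\pm\om_y,0)$, define the averages
$$
\la\phi\ra:=\frac1{|\bS^d|}\int_{\bS^d}\phi\dd\om\,,\qquad
\lA\phi\rA_\pm:=\frac1{|\bB^d|}\int_{\bS^d}\phi\,\om_y^\pm\dd\om\,,
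$$
for which $\la1\ra=\lA1\rA_\pm=1$. Scattering is described by
$$
\cL:=I-\cK\,,\qquad
\cK\phi(\om):=\int_{\bS^d}p(\om,\om')\phi(\om')\dd\om'\,.
$$
The wall $y=0$ emits the intensity $(1-\alpha)S(x)$, and reflects a fraction
$\alpha$ of the incident radiation according to Lambert's law. Thus
\begin{equation}\label{Pb}
\left\{
\begin{aligned}
&\om\cdot\nabla_zf_\si+\si\cL f_\si=0&&\text{ in }Z\times\bS^d\,,\\
&f_\si=(1-\alpha)S+\alpha\lA f_\si\rA_-&&\text{ for }y=0\,,\ \om_y>0\,.
\end{aligned}
\right.
\end{equation}
The equation is understood in the sense of distributions. The meaning of the
boundary values is recalled in section \ref{SS-Char}.

\subsection{Scaling and Assumptions}

Fix $\kappa>0$, and set
$$
\alpha:=\frac{\kappa\si}{1+\kappa\si}\,,\qquad
\beta:=\kappa\frac{|\bS^d|}{|\bB^d|}\,.
$$
The boundary condition in \eqref{Pb} is then equivalent to
\begin{equation}\label{Flux}
f_\si+\beta\si\la\om_yf_\si\ra=S\qquad\text{for }y=0\,,\ \om_y>0\,.
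\end{equation}
Indeed, each of the two conditions forces $f_\si(x,0,\om)$ to equal some
$F(x)$ for $\om_y>0$, and both then read
$F+\kappa\si(F-\lA f_\si\rA_-)=S$.

As in \cite{BGM}, we assume that $p\in L^2(\bS^d\times\bS^d)$ and that, for
each orthogonal matrix $Q$, the following relations hold almost everywhere:
\begin{equation}\label{Hp}
p(\om,\om')=p(\om',\om)=p(Q\om,Q\om')>0\,,\qquad
\int_{\bS^d}p(\om,\om')\dd\om'=1\,.
\end{equation}

\section{Main Result}

\subsection{Heuristic Approach}

We begin with the properties of $\cL$. Write $\phi^\perp:=\phi-\la\phi\ra$.

\begin{Lem}\label{L-Coll}
The operator $\cL$ is bounded and self-adjoint on $L^2(\bS^d)$, vanishes on
constants, and satisfies
$\la\phi\cL\phi\ra\ge\mu\la(\phi^\perp)^2\ra$ for some $\mu>0$. There is a
unique $\Om\in L^2(\bS^d;\bR^{d+1})$ with $\cL\Om=\om$ and $\la\Om\ra=0$, and
$$
\la\om\otimes\Om\ra=\nu I\,,\qquad\text{where }\
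\nu:=\frac{\la\om\cdot\Om\ra}{d+1}>0\,.
$$
\end{Lem}

\begin{proof}
The operator $\cK$ is self-adjoint and Hilbert--Schmidt, and \eqref{Hp} gives
$$
\la\phi\cL\phi\ra=\frac1{2|\bS^d|}\iint p(\om,\om')
\big(\phi(\om)-\phi(\om')\big)^2\dd\om\dd\om'\,.
$$
Hence $\cL\ge0$, and its kernel consists of the constants. Since $\cK$ is
compact, $0$ is isolated in the spectrum of $\cL$. So $\cL\ge\mu>0$ on the
functions of zero average, and $\cL$ is invertible on that space. This
defines $\Om$, and
$\la\om\cdot\Om\ra=\la\cL\Om\cdot\Om\ra\ge\mu\la|\Om|^2\ra>0$. By \eqref{Hp}
and uniqueness, $\Om(Q\om)=Q\Om(\om)$ for each orthogonal $Q$. The matrix
$\la\om\otimes\Om\ra$ therefore commutes with every such $Q$, so it is
scalar. Its trace is $\la\om\cdot\Om\ra$.
\end{proof}

The first two terms of the Hilbert expansion are
$\rho(z)-\si^{-1}\Om\cdot\nabla\rho(z)$. They carry the flux
$-\si^{-1}\nu\nabla\rho$, which should be divergence free. Inserting this flux
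in \eqref{Flux} suggests the Robin problem
\begin{equation}\label{Robin}
\Delta\rho=0\ \text{ in }Z\,,\qquad(\rho-\ell\,\partial_y\rho)|_{y=0}=S\,,
\end{equation}
where, since $|\bS^d|=(d+1)|\bB^{d+1}|$,
$$
\ell:=\beta\nu=\kappa\la\om\cdot\Om\ra\frac{|\bB^{d+1}|}{|\bB^d|}\,.
$$
By a weak solution of \eqref{Robin} we mean a function $\rho\in L^\infty(Z)$
with $\nabla\rho\in L^2(Z)$ such that
$$
\ell\int_Z\nabla\rho\cdot\nabla\phi\dd z
+\int_{\bT^d}\big((\rho-S)\phi\big)\big|_{y=0}\dd x=0
\qquad\text{for all }\phi\in C_c^\infty(\overline Z)\,.
$$

\subsection{The Limit Theorem}

Below, $C$ denotes constants depending only on $d$, $\kappa$ and $p$.

\begin{Thm}\label{T-Main}
Let $p\in L^2(\bS^d\times\bS^d)$ satisfy \eqref{Hp}, and let
$S\in W^{1,\infty}(\bT^d)$. Set
$\varepsilon_\si:=\si^{-1/2}\|S\|_{H^{1/2}(\bT^d)}$.

\smallskip\noindent
(a) For every $\si>0$, problem \eqref{Pb} has exactly one solution $f_\si$ in
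$L^\infty(Z\times\bS^d)$, and
$$
\|f_\si\|_{L^\infty}\le\|S\|_{L^\infty}\,,\qquad
\|\partial_{x_j}f_\si\|_{L^\infty}\le\|\partial_{x_j}S\|_{L^\infty}
\quad(1\le j\le d)\,.
$$
(b) Problem \eqref{Robin} has exactly one weak solution $\rho$, and
$f_\si\to\rho$ weakly-$*$ in $L^\infty(Z\times\bS^d)$ as $\si\to+\infty$. For
$\si\ge1$,
\begin{equation}\label{Est1}
\big\|\si(f_\si-\la f_\si\ra)+\Om\cdot\nabla\rho\big\|_{L^2(Z\times\bS^d)}
\le C\varepsilon_\si\,.
\end{equation}
(c) The function $R:=\rho|_{y=0}$ is the unique solution in $L^2(\bT^d)$ of
\begin{equation}\label{Frac}
R+\ell(-\Delta_x)^{1/2}R=S\,.
\end{equation}
For $\si\ge1$,
\begin{align}
\big\|f_\si|_{y=0}-R\big\|_{L^2(\bT^d\times\bS^d;|\om_y|\dd x\dd\om)}
&\le C\varepsilon_\si\,,\label{Est2}\\
\big\|(\si\la\om_yf_\si\ra+\nu\partial_y\rho)|_{y=0}\big\|_{L^2(\bT^d)}
&\le C\varepsilon_\si\,.\label{Est3}
\end{align}
\end{Thm}

This contains the main theorem of \cite{BGM} (Theorem 2.3 in the arXiv
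version). There, the quantities in \eqref{Est1} and \eqref{Est2} are shown to
tend to $0$ weakly in the same spaces, and the one in \eqref{Est3} weakly in
$H^{-1/2}(\bT^d)$.

\section{Proof of Theorem \ref{T-Main}}

Let $H:=L^2(\bT^d\times\bS^d;\dd x\dd\om/|\bS^d|)$, and let $\|\cdot\|$ be the
norm of $L^2(0,+\infty;H)$. We write $u(y)$ for $u(\cdot,y,\cdot)$, and set
$$
|w|_\pm^2:=\int_{\bT^d}\la\om_y^\pm w^2\ra\dd x\qquad\text{for }w\in H\,.
$$

\subsection{Step 1: Characteristics}\label{SS-Char}

Let $u\in L^\infty(0,+\infty;H)$ be such that $g:=\om\cdot\nabla_zu$ belongs to
$L^2(0,Y;H)$ for all $Y>0$. On $\{\om_y\ne0\}$, the change of variables
$x\mapsto x+y\om_x/\om_y$ preserves $\dd x$ and turns $\om\cdot\nabla_z$ into
$\om_y\partial_y$. So, after a modification on a null set,
$$
v(y):=u(x+y\om_x/\om_y,y,\om)
$$
is locally absolutely continuous on $[0,+\infty)$ for a.e.\ $(x,\om)$. This
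defines $u(y)$ for every $y\ge0$, and $u(0)$ is the usual trace. By Fatou's
lemma, the bound on $\|u(y)\|_H$ holds for every $y\ge0$. Integrating
$\om_y\partial_y(v^2)$ and $\om_y\partial_yv$ over $(0,Y)$ gives
\begin{gather}
E(Y)-E(0)=2\int_0^Y(g,u)_H\dd y\,,\qquad
E(y):=\int_{\bT^d}\la\om_yu(y)^2\ra\dd x\,,\label{Green}\\
\|\om_yu(Y)\|_H\le\|\om_yu(0)\|_H+\int_0^Y\|g\|_H\dd y\,.\label{Prop}
\end{gather}

\subsection{Step 2: Existence}

Take $S$ continuous, and choose a Borel representative $p\ge0$ such that
$\cK1=1$ everywhere. Set $\tau:=y/\om_y$ if $\om_y>0$, and $\tau:=+\infty$
otherwise. For bounded Borel functions $h$ on $\overline Z\times\bS^d$, let
\begin{align*}
\cA h(z,\om)&:=\alpha e^{-\si\tau}\lA h\rA_-(z-\tau\om)
+\int_0^\tau\si e^{-\si t}\,\cK h(z-t\om,\om)\dd t\,,\\
\cE S(z,\om)&:=(1-\alpha)e^{-\si\tau}S(x-\tau\om_x)\,,
\end{align*}
the terms containing $e^{-\si\tau}$ being $0$ when $\tau=+\infty$. Both
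operators preserve positivity, and $\cE1=1-\cA1$. Hence, for every $N$,
$$
\sum_{n=0}^{N-1}|\cA^n\cE S|
\le\|S\|_{L^\infty}\sum_{n=0}^{N-1}\cA^n(1-\cA1)
=\|S\|_{L^\infty}(1-\cA^N1)\le\|S\|_{L^\infty}\,.
$$
Thus $f_\si:=\sum_{n\ge0}\cA^n\cE S$ converges at every point, and
$|f_\si|\le\|S\|_{L^\infty}$. By dominated convergence,
$f_\si=\cA f_\si+\cE S$. This is Duhamel's formula: it shows that $f_\si$ is
Lipschitz along each characteristic, up to the wall, and solves
$\om\cdot\nabla_zf_\si+\si f_\si=\si\cK f_\si$. For $\tau=0$ it is the boundary
condition in \eqref{Pb}.

The map $S\mapsto f_\si$ is linear and commutes with translations in $x$.
Applying the bound above to the difference quotients of $S$ gives
$\|\partial_{x_j}f_\si\|_{L^\infty}\le\|\partial_{x_j}S\|_{L^\infty}$.

\subsection{Step 3: The Energy Inequality and Uniqueness}

No boundary condition is imposed in the next lemma.

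\begin{Lem}\label{L-Energy}
Let $\si>0$, $u\in L^\infty(0,+\infty;H)$ and $q\in L^2(0,+\infty;H)$ satisfy
$$
\om\cdot\nabla_zu+\si\cL u=q\,,\qquad\la q\ra=0\,.
$$
Set $J:=\si\la\om_yu(0)\ra$ and $w:=u(0)+\beta J$. Then
\begin{equation}\label{Energy}
\mu\|\si u^\perp\|^2+2\beta\|J\|_H^2+\si|w|_-^2
\le\si|w|_+^2+\frac1\mu\|q\|^2\,.
\end{equation}
\end{Lem}

\begin{proof}
Since $\la q\ra=0$, Lemma \ref{L-Coll} and Young's inequality give
$$
2\si(q-\si\cL u,u)_H\le2(q,\si u^\perp)_H-2\mu\|\si u^\perp\|_H^2
\le\frac1\mu\|q\|_H^2-\mu\|\si u^\perp\|_H^2\,.
$$
By \eqref{Green}, for all $Y>0$,
\begin{equation}\label{Slab}
\si E(Y)+\mu\int_0^Y\|\si u^\perp\|_H^2\dd y\le\si E(0)+\frac1\mu\|q\|^2\,.
\end{equation}
Let $M:=\sup_y\|u(y)\|_H$. Since $\la\om_y\ra=0$, we have
$\la\om_yu^2\ra=\big\la\om_yu^\perp(u+\la u\ra)\big\ra$, so that
$$
|E(y)|\le2M\|u^\perp(y)\|_H\le2M^2\,.
$$
The second bound and \eqref{Slab} show that $\|u^\perp\|<\infty$. The first
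bound then shows that $E(Y_n)\to0$ for some sequence $Y_n\to+\infty$. Hence
$$
\mu\|\si u^\perp\|^2\le\si E(0)+\frac1\mu\|q\|^2\,.
$$
It remains to expand $w^2$. As $J$ is independent of $\om$ and
$\la\om_y\ra=0$,
\begin{equation}\label{Wall}
\si|w|_+^2-\si|w|_-^2=\si\int_{\bT^d}\big\la\om_y(u(0)+\beta J)^2\big\ra\dd x
=\si E(0)+2\beta\|J\|_H^2\,.
\end{equation}
Eliminating $E(0)$ gives \eqref{Energy}.
\end{proof}

Let $u$ be the difference of two bounded solutions of \eqref{Pb}. Then $q=0$,
and $w=0$ for $\om_y>0$ by \eqref{Flux}. So \eqref{Energy} shows that
$u^\perp$, $J$ and $w$ vanish. Therefore $u(0)=0$ and
$\om\cdot\nabla_zu=-\si\cL u^\perp=0$, and \eqref{Prop} gives $u=0$. This
completes the proof of (a).

\subsection{Step 4: The Limit}

The unique solution of \eqref{Frac} is given by
$$
\hat R(\xi)=\frac{\hat S(\xi)}{1+\ell|\xi|}\,.
$$
Define $\rho$ by \eqref{Ext}. By Parseval's identity, $\rho$ and $\nabla\rho$
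are continuous in $y\ge0$ with values in $L^2(\bT^d)$, and
\begin{equation}\label{Reg}
\begin{aligned}
\sup_{y\ge0}\int_{\bT^d}(\rho^2+|\nabla\rho|^2)\dd x
&+\int_Z(|\nabla\rho|^2+|\nabla^2\rho|^2)\dd z\\
&\le C\sum_\xi(1+|\xi|)^3|\hat R(\xi)|^2\le C\|S\|_{H^{1/2}}^2\,.
\end{aligned}
\end{equation}
By \eqref{DtN}, $\rho$ satisfies \eqref{Robin}. It is thus a weak solution
provided that it is bounded, which will be seen below. There is no other one:
testing with $\chi(y)e^{-i\xi\cdot x}$ shows that the Fourier coefficient
$a(y)$ of a weak solution is a bounded solution of $a''=|\xi|^2a$ with
$a(0)-\ell a'(0)=\hat S(\xi)$, whence $a(y)=\hat R(\xi)e^{-|\xi|y}$.

Now let $\si\ge1$, and set
$$
\psi:=\Om\cdot\nabla\rho\,,\qquad u:=f_\si-\rho+\si^{-1}\psi\,.
$$
By \eqref{Reg}, $u\in L^\infty(0,+\infty;H)$ and
$\|\psi(0)\|_H+\|\om\cdot\nabla_z\psi\|\le C\|S\|_{H^{1/2}}$. Since
$\cL\psi=\om\cdot\nabla\rho$,
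$$
\om\cdot\nabla_zu+\si\cL u=\si^{-1}\om\cdot\nabla_z\psi=:q\,,\qquad
\la q\ra=\si^{-1}\nu\Delta\rho=0\,.
$$
So Lemma \ref{L-Energy} applies, with
$$
\si u^\perp=\si f_\si^\perp+\Om\cdot\nabla\rho\,,\qquad
J=(\si\la\om_yf_\si\ra+\nu\partial_y\rho)|_{y=0}\,,
$$
and
$$
w=\Big((f_\si+\beta\si\la\om_yf_\si\ra)-(\rho-\ell\,\partial_y\rho)
+\si^{-1}\psi\Big)\Big|_{y=0}\,.
$$
For $\om_y>0$, both inner parentheses equal $S$, by \eqref{Flux} and
\eqref{Robin}, so that $w=\si^{-1}\psi(0)$. Hence \eqref{Energy} reads
$$
\mu\|\si u^\perp\|^2+2\beta\|J\|_H^2+\si|w|_-^2
\le\frac1\si|\psi(0)|_+^2+\frac1{\mu\si^2}\|\om\cdot\nabla_z\psi\|^2
\le C\varepsilon_\si^2\,.
$$
The first two terms on the left give \eqref{Est1} and \eqref{Est3}. We also
obtain $|w|_\pm\le C\varepsilon_\si$, and \eqref{Est2} follows because
$$
f_\si(0)-R=w-\beta J-\si^{-1}\psi(0)\,.
$$

Finally, $\om\cdot\nabla_z(f_\si-\rho)=-\cL(\si u^\perp)$ has norm at most
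$C\varepsilon_\si$ in $L^2(0,+\infty;H)$. Applying \eqref{Prop} to
$f_\si-\rho$, and using \eqref{Est2} and $\om_y^2\le|\om_y|$, we find
$$
\|\om_y(f_\si-\rho)(y)\|_H\le C(1+\sqrt y\,)\,\varepsilon_\si
\qquad\text{for all }y\ge0\,.
$$
Thus $f_\si\to\rho$ in measure on bounded subsets of $Z\times\bS^d$. Since
$|f_\si|\le\|S\|_{L^\infty}$, it follows that $|\rho|\le\|S\|_{L^\infty}$ and
that $f_\si\to\rho$ weakly-$*$ in $L^\infty(Z\times\bS^d)$. Statements (b) and
(c) are proved. \qed

\section{Open Problems}

\noindent
(a) With the linearized Boltzmann equation in view, the authors of \cite{BGM}
ask for a proof of their theorem that rests on an $L^2$ estimate rather than
on the maximum principle. Our proofs of uniqueness and of \eqref{Est1},
\eqref{Est2} and \eqref{Est3} are of this kind: they use only that
$\sup_y\|f_\si(y)\|_H$ is finite for each $\si$. The maximum principle is
still used for existence and for the statements in $L^\infty$. Is there an
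analogue of \eqref{Energy} for collision operators with several conserved
quantities?

\smallskip\noindent
(b) The rate $\si^{-1/2}$ comes from the boundary residual $\si^{-1}\psi(0)$,
which we have not corrected. A boundary layer of width $\si^{-1}$ suggests
that this rate is sharp in \eqref{Est1}, and that \eqref{Est2} and
\eqref{Est3} hold with the rate $\si^{-1}$ for smooth $S$. We have proved
neither statement.

\begin{thebibliography}{99}

\bibitem{BBGS}
C. Bardos, E. Bernard, F. Golse, R. Sentis,
\textit{The diffusion approximation for the linear Boltzmann equation with
vanishing scattering coefficient},
Commun. Math. Sci. \textbf{13} (2015), 641--671.

\bibitem{BGM}
C. Bardos, F. Golse, I. Moyano,
\textit{Linear Boltzmann equation and fractional diffusion},
Kinet. Relat. Models \textbf{11} (2018), 1011--1036; arXiv:1708.09791.

\bibitem{BSS}
C. Bardos, R. Santos, R. Sentis,
\textit{Diffusion approximation and computation of the critical size},
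Trans. Amer. Math. Soc. \textbf{284} (1984), 617--649.

\bibitem{BLP}
A. Bensoussan, J.-L. Lions, G. C. Papanicolaou,
\textit{Boundary layers and homogenization of transport processes},
Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 53--157.

\bibitem{DG}
J.-S. Darroz\`es, J.-P. Guiraud,
\textit{G\'en\'eralisation formelle du th\'eor\`eme H en pr\'esence de parois.
Applications},
C. R. Acad. Sci. Paris S\'er. A \textbf{262} (1966), 1368--1371.

\bibitem{ES}
H. Egger, M. Schlottbom,
\textit{Diffusion asymptotics for linear transport with low regularity},
Asymptot. Anal. \textbf{89} (2014), 365--377; arXiv:1309.6880.

\bibitem{FF}
U. Frisch, H. Frisch,
\textit{Non-LTE transfer III. Asymptotic expansion for small $\epsilon$},
Mon. Not. R. Astron. Soc. \textbf{181} (1977), 273--280.

\bibitem{LK}
E. W. Larsen, J. B. Keller,
\textit{Asymptotic solution of neutron transport problems for small mean free
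paths},
J. Math. Phys. \textbf{15} (1974), 75--81.

\bibitem{LLS}
Q. Li, J. Lu, W. Sun,
\textit{Half-space kinetic equations with general boundary conditions},
arXiv:1509.03225.

\bibitem{MMM}
A. Mellet, S. Mischler, C. Mouhot,
\textit{Fractional diffusion limit for collisional kinetic equations},
Arch. Ration. Mech. Anal. \textbf{199} (2011), 493--525.

\end{thebibliography}

\end{document}
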